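# A short proof of the uniform asymptotic validity of subsampling and the bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romano and Shaikh (2012) gave conditions under which subsampling and bootstrap quantiles attain at least their nominal coverage asymptotically, uniformly over a class of distributions. This note proves their two main theorems, at full strength, from one elementary inequality. The inequality asks for control of the estimated distribution function at only one nonrandom point at a time. For subsampling, the variance of a binomial proportion then suffices, and no empirical process theory is needed. The same argument gives a finite-sample bound and covers randomly drawn subsamples and mixing time series.

## 1. Introduction

Consider independent observations $X^{(n)}=(X_1,\ldots,X_n)$ from a common distribution $P$ in a class $\mathbf P$, and a real-valued root $R_n=R_n(X^{(n)},P)$ with distribution function $J_n(x,P)$. A resampling method replaces $J_n(\cdot,P)$ by a random distribution function $\hat G_n$. The method is uniformly valid at the levels $\alpha_1,\alpha_2$ if

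$$
\liminf_{n\to\infty}\ \inf_{P\in\mathbf P}\ P\{\hat G_n^{-1}(\alpha_1)\le R_n\le \hat G_n^{-1}(1-\alpha_2)\}\ \ge\ 1-\alpha_1-\alpha_2. \tag{1}
$$

Throughout, $G^{-1}(a)=\inf\{x:G(x)\ge a\}$ for $0<a<1$, with the conventions $G^{-1}(0)=-\infty$ and $G^{-1}(1)=+\infty$.

The main results of Romano and Shaikh (2012), their Theorems 2.1 and 2.4, establish (1) for subsampling and for the bootstrap. They assume neither a limiting distribution nor continuity of $J_n$, and their one-sided conclusions need only one-sided hypotheses. In this generality, estimated quantiles need not be close to true ones.

Their proof passes through the random variable $\sup_x|\hat G_n(x)-J_n(x,P)|$ and its one-sided versions. For subsampling it uses three lemmas. An eight-part lemma turns bounds on these suprema into coverage statements. A second lemma controls the subsampling distribution in the supremum norm by the Dvoretzky–Kiefer–Wolfowitz (1956) inequality. A third combines the two.

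The point of this note is that the random supremum never has to be estimated. The probability that $R_n$ exceeds $\hat G_n^{-1}(1-\alpha)$ is at most

$$
\alpha+t+\sup_x P\{\hat G_n(x)-J_n(x,P)>t\}
$$

for every $t>0$, with the supremum *outside* the probability; see Lemma A.1. Chebyshev's inequality then finishes the proof for subsampling. No discretization or other Glivenko–Cantelli argument takes the place of the Dvoretzky–Kiefer–Wolfowitz inequality.

The ingredients are old. Comparing a random critical value with a nonrandom quantile at a shifted level is the idea behind Lemma A.1 of Romano and Shaikh (2012), the closest antecedent of our lemma. It is also used by Chernozhukov, Chetverikov and Kato (2013). Averaging over disjoint blocks is due to Hoeffding (1963). Politis and Romano (1994) control the subsampling distribution at a fixed point, as we do, but for a fixed $P$ and with a limit law that is continuous at the relevant quantile. Andrews and Guggenberger (2010) obtain uniform results by assuming limit laws along sequences of distributions.

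The later treatments known to us retain the random supremum. Guo and Shah (2023, Lemma C.1) bound it through the Dvoretzky–Kiefer–Wolfowitz inequality. Paul and Kuchibhotla (2026, Proposition 1) and Huang (2026, Section 3.2) study procedures with finitely many resamples, and use a random Kolmogorov distance to pass from consistency to coverage. Our contribution is only the observation that fixed-point estimates already prove the uniform theorem, with no added assumption.

Section 2 states the results, and Section 3 applies them to two other subsampling schemes. The theorems are proved in the Appendix. Section A.1 contains the entire proof of the subsampling theorem.

## 2. General results

### 2.1. Subsampling

Take integers $1\le b=b_n<n$ and put $k=\lfloor n/b\rfloor$. For $S\subseteq\{1,\ldots,n\}$, let $X_S$ list the observations $X_i$, $i\in S$, in increasing order of index. The subsampling distribution is

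$$
L_n(x,P)=\binom nb^{-1}\sum_{|S|=b} I\{R_b(X_S,P)\le x\}.
$$

The root need not be symmetric in the observations. Define

$$
\Delta_n^+(P)=\sup_x\{J_b(x,P)-J_n(x,P)\},\qquad
\Delta_n^-(P)=\sup_x\{J_n(x,P)-J_b(x,P)\}.
$$

Letting $x\to\infty$ shows that both are nonnegative. Their maximum is $\sup_x|J_b(x,P)-J_n(x,P)|$.

**Theorem 2.1.** *For every $n$, $P$ and $0\le\alpha<1$,*

$$
P\{R_n>L_n^{-1}(1-\alpha,P)\}\le\alpha+\Delta_n^+(P)+\tfrac54k^{-1/3}, \tag{2}
$$

$$
P\{R_n<L_n^{-1}(\alpha,P)\}\le\alpha+\Delta_n^-(P)+\tfrac54k^{-1/3}. \tag{3}
$$

*Consequently, if $b/n\to0$, then $\hat G_n=L_n(\cdot,P)$ satisfies (1):*

*(i) for $\alpha_1=0$ and $0\le\alpha_2<1$, provided $\limsup_n\sup_{P\in\mathbf P}\Delta_n^+(P)\le0$;*

*(ii) for $\alpha_2=0$ and $0\le\alpha_1<1$, provided $\limsup_n\sup_{P\in\mathbf P}\Delta_n^-(P)\le0$;*

*(iii) for all $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2<1$, provided $\sup_{P\in\mathbf P}\sup_x|J_b(x,P)-J_n(x,P)|\to0$.*

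**Remark 2.1.** Parts (i)–(iii) are Theorem 2.1 of Romano and Shaikh (2012), whose assumption $b\to\infty$ is not needed. The shorter proof also gives a smaller remainder. Optimizing their Lemma A.3 gives the order $k^{-1/4}$, against $k^{-1/3}$ in (2) and (3).

The argument uses very little about $L_n$, as the next statement records. Here $P$ may be the law of a dependent sequence, with $J_n(\cdot,P)$ still the distribution function of $R_n$.

**Theorem 2.2.** *Let $\hat L_n$ be random distribution functions, possibly depending on $P$, such that*

$$
\sup_{P\in\mathbf P}\ \sup_x\ P\{|\hat L_n(x)-J_b(x,P)|>\varepsilon\}\to0\quad\text{for every }\varepsilon>0. \tag{4}
$$

*Then parts (i)–(iii) of Theorem 2.1 hold for $\hat G_n=\hat L_n$, whether or not the observations are independent.*

**Remark 2.2.** This contains Theorem 2.2 of Romano and Shaikh (2012) on feasible subsampling. They assume i.i.d. data, $b/n\to0$, and that $\sup_x|\hat L_n(x)-L_n(x,P)|\to0$ in probability uniformly over $\mathbf P$. Condition (4) then follows from (7) below and the triangle inequality.

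### 2.2. Bootstrap

The bootstrap takes $\hat G_n=J_n(\cdot,\hat P_n)$, where $\hat P_n$ is an estimate of $P$. Let $\mathbf P'$ be a second class of distributions and $\rho$ any real function on $\mathbf P'\times\mathbf P$. Call a sequence of pairs $(Q_n,P_n)\in\mathbf P'\times\mathbf P$ *matched* if $\rho(Q_n,P_n)\to0$. Define

$$
D_n^+(Q,P)=\sup_x\{J_n(x,Q)-J_n(x,P)\},\qquad
D_n^-(Q,P)=\sup_x\{J_n(x,P)-J_n(x,Q)\}.
$$

**Theorem 2.3.** *Assume that, along every sequence $P_n\in\mathbf P$,*

$$
P_n\{\hat P_n\in\mathbf P'\}\to1\quad\text{and}\quad\rho(\hat P_n,P_n)\to0\text{ in }P_n\text{-probability}. \tag{5}
$$

*Then $\hat G_n=J_n(\cdot,\hat P_n)$ satisfies (1):*

*(i) for $\alpha_1=0$ and $0\le\alpha_2<1$, provided $\limsup_nD_n^+(Q_n,P_n)\le0$ along every matched sequence;*

*(ii) for $\alpha_2=0$ and $0\le\alpha_1<1$, provided $\limsup_nD_n^-(Q_n,P_n)\le0$ along every matched sequence;*

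*(iii) for all $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2<1$, provided $\sup_x|J_n(x,Q_n)-J_n(x,P_n)|\to0$ along every matched sequence.*

**Remark 2.3.** This is Theorem 2.4 of Romano and Shaikh (2012). Its hypotheses already control a supremum over $x$, so the only saving here is the shorter quantile lemma. The deduction in Section A.3 follows theirs, with the passage from sequences to uniform bounds written out.

## 3. Applications

In both examples, $b/n\to0$ and $E_P\hat L_n(x)=J_b(x,P)$. By Chebyshev's inequality, (4) holds once the variance of $\hat L_n(x)$ tends to zero uniformly in $x$ and $P$.

**Example 3.1 (Randomly drawn subsamples).** Let the data be i.i.d. Draw $B_n$ sets $S$ of size $b$ uniformly at random, independently of each other and of the data. Let $\hat L_n$ be the empirical distribution function of the resulting values $R_b(X_S,P)$. Given the data, $\hat L_n(x)$ is a binomial proportion with mean $L_n(x,P)$. Hence, by (7),

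$$
\operatorname{Var}_P\hat L_n(x)\le\frac1{4k}+\frac1{4B_n}.
$$

Theorem 2.2 therefore applies whenever $B_n\to\infty$, at any rate.

**Example 3.2 (Stationary time series).** Let $\mathbf P$ be a class of laws of strictly stationary sequences that are strongly mixing at a common rate $a(h)\to0$. That is,

$$
|P(A\cap B)-P(A)P(B)|\le a(h)
$$

for all $P\in\mathbf P$, $s,h\ge1$, $A\in\sigma(X_i:i\le s)$ and $B\in\sigma(X_i:i\ge s+h)$. With $m=n-b+1$, set

$$
\hat L_n(x)=\frac1m\sum_{i=1}^m I\{R_b((X_i,\ldots,X_{i+b-1}),P)\le x\}.
$$

The covariance of two summands at lag $h$ is always at most $1/4$, and is at most $a(h-b+1)$ when $h\ge b$. Thus

$$
\operatorname{Var}_P\hat L_n(x)\le\frac{2b-1}{4m}+\frac2m\sum_{h=1}^m a(h)\to0.
$$

This is the variance calculation of Politis and Romano (1994). By Theorem 2.2, it is enough to extend parts (i)–(iii) of Theorem 2.1 to this setting.

## Appendix

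### A.1. Proof of Theorem 2.1

A distribution function $G$ is nondecreasing and right-continuous, so for $0<a<1$,

$$
G^{-1}(a)\le x\iff G(x)\ge a. \tag{6}
$$

**Lemma A.1.** *Let $R$ have distribution function $F$, and let $\hat G$ be a random distribution function that may depend on $R$ in any way. For $0\le\alpha<1$ and $t>0$:*

*(i) $\ P\{R>\hat G^{-1}(1-\alpha)\}\le\alpha+t+\sup_xP\{\hat G(x)-F(x)>t\}$;*

*(ii) $\ P\{R<\hat G^{-1}(\alpha)\}\le\alpha+t+\sup_xP\{F(x)-\hat G(x)>t\}$.*

*Proof.* Both claims are trivial unless $\alpha>0$ and $\alpha+t<1$. For (i), put $q=F^{-1}(1-\alpha-t)$. By (6) and continuity of probability from below,

$$
\begin{aligned}
P\{R>\hat G^{-1}(1-\alpha)\}&\le P\{R>q\}+P\{\hat G^{-1}(1-\alpha)<q\}\\
&\le\alpha+t+\sup_{x<q}P\{\hat G(x)\ge1-\alpha\}.
\end{aligned}
$$

This gives (i), since $1-\alpha>F(x)+t$ for every $x<q$. For (ii), put $q=F^{-1}(\alpha+t)$. Again by (6),

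$$
\begin{aligned}
P\{R<\hat G^{-1}(\alpha)\}&\le P\{R<q\}+P\{\hat G^{-1}(\alpha)>q\}\\
&\le\alpha+t+P\{\hat G(q)<\alpha\}.
\end{aligned}
$$

This gives (ii), since $\alpha\le F(q)-t$. ∎

*Proof of Theorem 2.1.* Fix $P$ and $x$. If $S_1,\ldots,S_k$ are disjoint sets of size $b$, then

$$
\frac1k\sum_{j=1}^kI\{R_b(X_{S_j},P)\le x\}
$$

is a binomial proportion with mean $J_b(x,P)$ and variance at most $1/(4k)$. Its average over all choices of $(S_1,\ldots,S_k)$ is $L_n(x,P)$, because every set of size $b$ occurs equally often. Convexity of the square gives

$$
E_P\big[(L_n(x,P)-J_b(x,P))^2\big]\le\frac1{4k}. \tag{7}
$$

With $t=\Delta_n^+(P)+k^{-1/3}$, Chebyshev's inequality yields

$$
P\{L_n(x,P)-J_n(x,P)>t\}\le P\{|L_n(x,P)-J_b(x,P)|>k^{-1/3}\}\le\tfrac14k^{-1/3}.
$$

Since $x$ was arbitrary, Lemma A.1(i) gives (2). With $t=\Delta_n^-(P)+k^{-1/3}$, the same bound holds for $P\{J_n(x,P)-L_n(x,P)>t\}$, and Lemma A.1(ii) gives (3).

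If $b/n\to0$, then $k\to\infty$. Part (i) now follows from (2), part (ii) from (3), and part (iii) from their sum. ∎

### A.2. Proof of Theorem 2.2

Apply the two parts of Lemma A.1 to $\hat G=\hat L_n$, with $t=\Delta_n^+(P)+\varepsilon$ and $t=\Delta_n^-(P)+\varepsilon$ respectively. This gives (2) and (3) for $\hat L_n$, with $\tfrac54k^{-1/3}$ replaced by

$$
\varepsilon+\sup_xP\{|\hat L_n(x)-J_b(x,P)|>\varepsilon\}.
$$

Take the supremum over $P$, let $n\to\infty$ using (4), and then let $\varepsilon\downarrow0$. ∎

### A.3. Proof of Theorem 2.3

For (i), fix $t>0$. There is an integer $m\ge1$ such that, for all $(Q,P)\in\mathbf P'\times\mathbf P$,

$$
n\ge m\ \text{ and }\ |\rho(Q,P)|\le1/m\quad\Longrightarrow\quad D_n^+(Q,P)\le t.
$$

Otherwise we could choose $0=n_0<n_1<n_2<\cdots$ and pairs $(Q^{(j)},P^{(j)})$ with $|\rho(Q^{(j)},P^{(j)})|\le1/j$ and $D_{n_j}^+(Q^{(j)},P^{(j)})>t$. Using the $j$th pair for $n_{j-1}<n\le n_j$ would give a matched sequence that violates the hypothesis.

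For $n\ge m$, Lemma A.1(i) therefore gives

$$
P\{R_n>J_n^{-1}(1-\alpha_2,\hat P_n)\}\le\alpha_2+t+P\{\hat P_n\notin\mathbf P'\text{ or }|\rho(\hat P_n,P)|>1/m\}.
$$

By (5), the last term tends to zero along every sequence in $\mathbf P$, and hence uniformly over $\mathbf P$. Since $t$ was arbitrary, (i) follows.

Part (ii) is the same argument with $D_n^-$ and Lemma A.1(ii). Under the hypothesis of (iii), both tail bounds hold, and adding them proves the claim. ∎

## References

Andrews, D. W. K. and Guggenberger, P. (2010). Asymptotic size and a problem with subsampling and with the $m$ out of $n$ bootstrap. *Econometric Theory* **26** 426–468.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* **41** 2786–2819.

Dvoretzky, A., Kiefer, J. and Wolfowitz, J. (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. *Ann. Math. Statist.* **27** 642–669.

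Guo, F. R. and Shah, R. D. (2023). Rank-transformed subsampling: Inference for multiple data splitting and exchangeable p-values. arXiv:2301.02739.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Huang, K. H. (2026). Data augmented bootstrap: Unifying confidence interval construction by approximate invariance. arXiv:2606.09049.

Paul, M. and Kuchibhotla, A. K. (2026). On a probability inequality for order statistics with applications to bootstrap, conformal prediction, and more. arXiv:2604.15229.

Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. *Ann. Statist.* **22** 2031–2050.

Romano, J. P. and Shaikh, A. M. (2012). On the uniform asymptotic validity of subsampling and the bootstrap. *Ann. Statist.* **40** 2798–2822.
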